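\documentclass{amsart}

\usepackage{amsfonts,amssymb}
\usepackage[english]{babel}
\def\g{\gamma}
\def\a{\alpha}
\def\b{\beta}
\def\p{\varphi}
\def\e{\varepsilon}
\def\l{\lambda}
\def\s{\sigma}
\def\o{\omega}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\W{{\mathcal W}}
\def\B{{\mathcal B}}
\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\bs{~\hfill\rule{7pt}{7pt}\medskip}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\supp}{supp}

\newtheorem{Th}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Def}{Definition}
\newtheorem{Cor}{Corollary}

\begin{document}

\title{Poisson formulas with unit masses and zeros of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle {\small
\begin{quote}
\noindent{\bf Abstract.}
Let $\mu_A$ be the sum of unit masses at the points of a multiset $A$ on the line or in a horizontal strip. We prove that the Fourier transform $\hat\mu_A$ is a pure point measure if and only if $A$ is the zero set of an absolutely convergent Dirichlet series with bounded spectrum. The conditions on $\hat\mu_A$ near the origin and at infinity, which were imposed in earlier results, are not needed. It is even enough that $\hat\mu_A$ be a pure point measure on the open interval $(-d,d)$, where $d$ is the density of $A$, and the constant $d$ is best possible. We also describe all $A$ for which $\hat\mu_A$ is a measure of any kind.
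\end{quote}
}

\section{Introduction}\label{S1}

By Poisson's formula, the Fourier transform of the sum of unit masses at the integers is again a sum of point masses. Our aim is to find all sets on the line, or in a horizontal strip, with this property.

Throughout, $A$ is a nonempty multiset in a strip $\{z\in\C:|\Im z|\le H\}$, $H\ge0$. We assume that $A$ is {\it temperate}, i.e., the number of its points in the disc $|z|\le r$ is finite and grows at most polynomially in $r$. Points of $A$ and zeros of functions are counted with multiplicities. The Fourier transform of $\mu_A=\sum_{a\in A}\delta_a$ is the distribution
\begin{equation}\label{def}
(\hat\mu_A,\p)=\sum_{a\in A}\hat\p(a),\qquad \hat\p(z)=\int_\R\p(t)e^{-2\pi itz}dt,\qquad \p\in\D=C_c^\infty(\R).
\end{equation}
For $A\subset\R$ this is the usual transform of a temperate distribution; for a strip the definition is taken from \cite{F3}. A {\it measure} on an open interval is a complex Radon measure, so its variation need only be finite on compact subsets. Where $\hat\mu_A$ is a pure point measure, we write it as $\sum b_\g\delta_\g$. The points $\g$ may be dense.

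A.~Olevskii and A.~Ulanovskii \cite{OU} considered sets $A\subset\R$ for which $\mu_A$ is a Fourier quasicrystal, that is, $\hat\mu_A$ is a measure with locally finite support and temperate variation. They proved that these are exactly the zero sets of real-rooted exponential polynomials. For multidimensional results with locally finite spectrum see \cite{AK}, \cite{W}, and for summation formulas with general weights see \cite{G}, \cite{V}.

S.~Favorov \cite{F1} replaced exponential polynomials by the Dirichlet series
\begin{equation}\label{Q}
Q(z)=\sum_{\o\in\Omega}q_\o e^{2\pi i\o z},\qquad q_\o\ne0,\quad\sum_{\o\in\Omega}|q_\o|<\infty,\quad \Omega\subset\R\ \text{ bounded}.
\end{equation}
He showed that $\hat\mu_A$ is a pure point measure whenever $A\subset\R$ is the zero set of such a series. He obtained the converse \cite[Theorem 3]{F1} under two more assumptions: $|\hat\mu_A|$ is temperate, and
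\begin{equation}\label{low}
\sum_{0<|\g|<\tau}|b_\g/\g|<\infty\qquad\text{for some }\tau>0.
\end{equation}
In \cite[Theorem 5]{F2} he relaxed the first assumption to
\begin{equation}\label{high}
\log\sum_{|\g|<r}|b_\g|=O(r),\qquad r\to\infty,
\end{equation}
and proved that \eqref{low} and \eqref{high} are necessary. In \cite{F3} he extended this criterion to almost periodic sets in a strip. To our knowledge these are the strongest known results.

We prove that all the additional assumptions can be dropped: {\it $\hat\mu_A$ is a pure point measure if and only if $A$ is the zero set of a series \eqref{Q}}. Moreover, it suffices to test $\hat\mu_A$ on the interval $(-d,d)$, where $d>0$ is the density of $A$.

In Section \ref{S2} we collect classical facts and prove a version of Wiener's lemma.

In Section \ref{S3} we construct an entire function $F$ with the zero set $A$. As in \cite{OU} and \cite{F1}--\cite{F3}, it is linked to $\hat\mu_A$ through its logarithmic derivative. The low frequencies of $\log F$ can be removed by an exponential factor (cf.\ \cite{F0}), but such a factor is not of exponential type. We replace it by an infinite product of Taylor polynomials, which has arbitrarily small type. This product plays the role of a Beurling--Malliavin multiplier \cite{BM} for Wiener's norm.

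Section \ref{S4} contains the main result, Theorem \ref{T1}.

In Section \ref{S5} we allow $\hat\mu_A$ to have a continuous part. Using a theorem of J.~Taylor, we show that $\hat\mu_A$ is a measure if and only if, up to finitely many points, $A$ is the zero set of the Fourier transform of a measure on a segment with atoms at both ends.

In Section \ref{S6} we show that $(-d,d)$ cannot be replaced by $(-cd,cd)$ for any $c<1$. We also show that for real $A$ the variation of $\hat\mu_A$ can exceed any given subexponential bound. In particular, it need not be temperate.

\section{Absolutely convergent exponential sums}\label{S2}

We write $z=x+iy$, $y^\pm=\max\{\pm y,0\}$, and $e_t(z)=e^{2\pi itz}$. The spectrum $\spec u$ of a function $u$ of polynomial growth on $\R$ is the support of the distribution $\hat u$. Thus $\spec e_t=\{t\}$.

\begin{Def}
$\B$ is the Banach algebra of functions $u=\int e_t\,\s(dt)$ on $\R$, where $\s$ is a finite complex measure, with the norm $\|u\|=|\s|(\R)$. The Wiener algebra $\W$ is the closed subalgebra that corresponds to pure point $\s$.
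\end{Def}

We use the following classical facts. For (a)--(c) see \cite{Bo}, \cite{L}.
\smallskip

(a) (Phragm\'en--Lindel\"of, Paley--Wiener.) Let $u$ be holomorphic and of exponential type in a half-plane $y\ge y_0$, and bounded on its boundary. Then $\spec u(\cdot+iy)$ does not depend on $y\ge y_0$, and the conditions
$$
\spec u(\cdot+iy)\subset[\tau,\infty),\qquad u=O(e^{-2\pi\tau y}),\qquad \limsup_{y\to+\infty}y^{-1}\log|u(iy)|\le-2\pi\tau
$$
are equivalent. The symmetric statement holds for lower half-planes. Here and below, $O$-estimates are uniform in $x$.

(b) A bounded function with spectrum in $[-\eta,\eta]$ is entire of exponential type at most $2\pi\eta$. For bounded $u,v$ we have $\spec(uv)\subset\overline{\spec u+\spec v}$.

(c) (Lindel\"of.) If $w\not\equiv0$ is an entire function of zero exponential type with zeros $z_k$, then $w'(z)/w(z)=\lim_{r\to\infty}\sum_{|z_k|<r}(z-z_k)^{-1}$.

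(d) If $u\in\W$ and $\inf_\R|u|>0$, then $u=e_\kappa e^v$ with $\kappa\in\R$ and $v\in\W$; in particular, $1/u\in\W$. Indeed, Bohr's theorem \cite{B} gives this representation with an almost periodic $v$. If $v_0$ is a trigonometric polynomial uniformly close to $v$, then $v-v_0=\log(ue_{-\kappa}e^{-v_0})\in\W$ by the Wiener--L\'evy theorem \cite[Ch.~6]{R}.
\smallskip

The next statement is akin to the noncommutative Wiener lemma of \cite{BP}. Its proof adapts the well-known argument based on polynomial growth of abelian groups (cf.\ \cite{H}).

\begin{Pro}\label{P1}
Let $X,Y\in\W$, $k\in L^1(\R)$, and $\|X\|_\infty\|Y\|_\infty\|k\|_{L^1}<1$. Put $\mathcal Tu=X\cdot(k\star(Yu))$. If $u$ is bounded and continuous, and $g=u-\mathcal Tu\in\W$, then $u\in\W$.
\end{Pro}

{\bf Proof}. We have $u=\sum_{n\ge0}\mathcal T^ng$ uniformly on $\R$. Write $X=\sum_{i\ge0}X_i$, where $X_0$ is a finite partial sum of the series of $X$ and the $X_i$, $i\ge1$, are its remaining terms. Write $Y=\sum_{j\ge0}Y_j$ in the same way. Take the partial sums so long that
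$$
\rho:=\|k\|_{L^1}\sum_i\|X_i\|_\infty\sum_j\|Y_j\|_\infty<1.
$$
Let $\o_1,\dots,\o_N$ be the list of the frequencies of $X_0$ followed by those of $Y_0$, and let $g_l$ be the terms of the series of $g$. Then $\mathcal T^ng$ is the sum of the functions
$$
X_{i_1}\,k\star\bigl(Y_{j_1}X_{i_2}\,k\star(\cdots k\star(Y_{j_n}g_l)\cdots)\bigr),
$$
and their uniform norms add up to at most $\rho^n\|g\|$.

Convolution creates no new frequencies, and multiplication by one exponential only shifts them. So each of these functions is a trigonometric polynomial with frequencies in a shift of the set $\{\sum n_p\o_p:n_p=0,\dots,n\}$. Its norm in $\W$ is therefore at most $(n+1)^N$ times its uniform norm. Hence $\|\mathcal T^ng\|\le(n+1)^N\rho^n\|g\|$, and the series for $u$ converges in $\W$. \bs

\section{Entire functions with the given zeros in a strip}\label{S3}

\begin{Def}
The set $A$ is translation bounded if the numbers $\#\{a\in A:x\le\Re a\le x+1\}$, $x\in\R$, are bounded. It has density $d$ if $\#\{a\in A:|\Re a|<r\}/(2r)\to d$ as $r\to\infty$.
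\end{Def}

We first recall the residue computation of \cite{OU}, \cite{F3}. Let $A$ be translation bounded and fix $s>H$. There are $x_k\in[k,k+1]$ such that the set
$$
\Xi=\{z:|y|\ge s\}\cup\bigcup_{k\in\Z}\{z:x=x_k\}
$$
is at a positive distance from $A$. Let $f$ be an entire function of order at most $1$ with the zero set $A$, for example the canonical product, and put $h=f'/f$. By Hadamard's theorem, $h'(z)=-\sum_{a\in A}(z-a)^{-2}$. Hence $h'$ is bounded on $\Xi$, and $h=O(1+|z|)$ there.

For a function $u$ of polynomial growth on the line $y=\pm s$ define the distribution $u^\pm$ by
$$
(u^\pm,\p)=\int_\R u(x\pm is)\hat\p(x\pm is)\,dx,\qquad\p\in\D.
$$
It equals $e^{\pm2\pi st}$ times the Fourier transform of $u(\cdot\pm is)$. We have $e_t^\pm=\delta_t$, and $p^\pm=\hat p$ for a polynomial $p$. Integrating $h\hat\p$ over the boundaries of the rectangles $x_{-k}<x<x_k$, $|y|<s$, we get the first of the relations
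\begin{equation}\label{res}
h^--h^+=2\pi i\,\hat\mu_A,\qquad \supp h^+\subset[0,\infty),\qquad\supp h^-\subset(-\infty,0].
\end{equation}
The other two follow by moving the line of integration to $\pm i\infty$.

\begin{Pro}[cf.\ \cite{F1}, \cite{F3}]\label{P2}
Let
\begin{equation}\label{QB}
Q(z)=\int_{[\a,\b]}e^{2\pi itz}\s(dt),\qquad\s(\{\a\})\ne0,\quad\s(\{\b\})\ne0,
\end{equation}
where $\s$ is a finite complex measure. Then the zero set $A$ of $Q$ lies in a horizontal strip and is translation bounded, and $\hat\mu_A$ is a measure. If $\s$ is pure point, then so is $\hat\mu_A$.
\end{Pro}

{\bf Proof}. In the norm of $\B$ we have $(e_{-\a}Q)(\cdot+iy)\to\s(\{\a\})$ as $y\to+\infty$ and $(e_{-\b}Q)(\cdot+iy)\to\s(\{\b\})$ as $y\to-\infty$. So for large $|y|$ the function $Q(\cdot+iy)$ is invertible in $\B$, and in $\W$ if $\s$ is pure point. Thus $A$ lies in a strip. Since $Q$ is bounded in every horizontal strip and bounded away from zero on a horizontal line, Jensen's formula shows that $A$ is translation bounded. Now apply \eqref{res} to $h=Q'/Q$ with a large $s$. \bs

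{\it In the rest of this section we assume that $\hat\mu_A$ coincides with a measure $\nu$ on an interval $(-T,T)$, $0<T\le\infty$. We put $d=\nu(\{0\})$. We set $\A=\W$ if $\nu$ is pure point, and $\A=\B$ otherwise.}

\begin{Pro}\label{P3}
The set $A$ is translation bounded and has density $d$. In particular, $d\ge0$.
\end{Pro}

{\bf Proof}. Take $N\in\N$ such that $\sum_{a\in A}(1+|a|)^{-N}<\infty$. By mollification, $\sum\hat\p(a)=\int\p\,d\nu$ for all $\p\in C^N$ with compact support in $(-T,T)$.

Let $K\not\equiv0$ be the Fourier transform of a function from $\D$, with $K\ge0$ on $\R$. Put $w(x)=(1+x^2)^{-N-1}$ and $\Phi(z)=\int K(z-t)w(t)dt$. Then $\Phi=\hat\psi$ with a compactly supported $\psi\in C^N$. Also, $\Phi(x)\ge2cw(x)$ and $|\Phi'(z)|\le Cw(x)$ for $|y|\le1$, with some $c,C>0$. Hence $\Re\Phi(z)\ge cw(x)$ in a narrow strip around $\R$. For a fixed small $\e$ and all $\xi\in\R$ we obtain
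$$
c\sum_{a\in A}w(\e(\Re a-\xi))\le\Bigl|\sum_{a\in A}\Phi(\e(a-\xi))\Bigr|\le\e^{-1}\int|\psi(t/\e)|\,|\nu|(dt).
$$
So $A$ is translation bounded.

Next, for $\p\in\D$ and $r\to\infty$,
$$
r^{-1}\sum_{a\in A}\hat\p(a/r)=\int\p(rt)\,\nu(dt)\to d\,\p(0)=d\int_\R\hat\p(x)dx.
$$
By translation boundedness, we may replace here $a$ by $\Re a$, and then $\hat\p$ by any Schwartz function. This gives the density. \bs

For $0<\tau<T$ introduce the entire functions
$$
L_\tau(z)=-\int_{(0,\tau)}\frac{e_t(z)-1}{t}\,\nu(dt),\qquad M_\tau(z)=\int_{(-\tau,0)}\frac{e_t(z)-1}{t}\,\nu(dt).
$$
In every half-plane $y\ge y_0$ the derivatives $L_\tau'$, $L''_\tau$ are bounded, and $L_\tau(z)=o(|z|)$ by dominated convergence. The same holds for $M_\tau$ in every half-plane $y\le y_0$. The differences $L_\tau-L_{\tau'}$ and $M_\tau-M_{\tau'}$ belong to $\A$ on each horizontal line. Finally, since $|e_t(\zeta)-1|/|t|$ is bounded for $0<|t|<\tau$, the function $\Theta_\tau=\exp(M_\tau-L_\tau)$ has the following property:
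\begin{equation}\label{coc}
\zeta\mapsto\Theta_\tau(\cdot+\zeta)/\Theta_\tau\ \text{ is a continuous map of $\C$ into the invertible elements of }\A.
\end{equation}

\begin{Pro}\label{P4}
There is an entire function $F$ with the zero set $A$ such that for every $\tau\in(0,T)$, with some constants $c_\tau,\tilde c_\tau$,
\begin{align}
F&=\exp\bigl(c_\tau+L_\tau+O(e^{-2\pi\tau y})\bigr),&& y\ge s,\label{up}\\
F&=e_d\exp\bigl(\tilde c_\tau+M_\tau+O(e^{-2\pi\tau|y|})\bigr),&& y\le-s.\label{down}
\end{align}
The functions $Fe^{-L_\tau}$, $\Theta_\tau$, and $1/\Theta_\tau$ are bounded in the strip $|y|\le s$. Consequently,
\begin{equation}\label{type}
\log|F(z)|\le2\pi d\,y^-+o(|z|),\qquad z\to\infty.
\end{equation}
\end{Pro}

{\bf Proof}. Let $f,h$ be as above. By \eqref{res}, on $(-T,T)$ we have
$$
h^++2\pi i\,\nu|_{(0,T)}=h^--2\pi i\,\nu|_{(-T,0]}.
$$
The left-hand side vanishes for $t<0$ and the right-hand side for $t>0$. So both are equal to $\hat p$, where $p$ is a polynomial. Put $F(z)=f(z)\exp(-\int_0^zp)$ and
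$$
r=F'/F-L_\tau'=h-p-L_\tau'.
$$
Since $(L'_\tau)^+=-2\pi i\,\nu|_{(0,\tau)}$, the spectrum of $r(\cdot+is)$ lies in $[\tau,\infty)$.

Take $K$ such that $\hat K\in\D$ is supported in $(-\tau,\tau)$ and equals $1$ near $0$. On the line $y=s$ we get $p=K\star(h-L_\tau')=O(1+|x|)$, so $\deg p\le1$. Thus $r'$ is bounded for $y\ge s$, and $r'=O(e^{-2\pi\tau y})$ by (a). Integrating from $i\infty$, we get $r=\mathrm{const}+O(e^{-2\pi\tau y})$. The constant is zero, because $0\notin\spec r(\cdot+is)$. One more integration gives \eqref{up}. The same argument applied to $F'/F-2\pi id-M'_\tau$ gives \eqref{down}.

Now $F'/F$ is bounded on the line $y=s$, and its derivative is bounded on $\Xi$. Every point of $\Xi_0=\Xi\cap\{|y|\le s\}$ can be joined to this line by a path in $\Xi_0$ of bounded length. Hence $F'/F$ is bounded on $\Xi_0$, and for the same reason so is $\log|Fe^{-L_\tau}|$. By the maximum principle in the rectangles between the lines $x=x_k$, the function $Fe^{-L_\tau}$ is bounded for $|y|\le s$. Comparing with \eqref{down}, we see that $\Re(M_\tau-L_\tau)$ is bounded on the line $y=-s$, and therefore in the whole strip. \bs

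\begin{Pro}\label{P5}
Suppose that $T>d/2$ and $\int_{0<|t|<\tau}|t|^{-1}|\nu|(dt)<\infty$ for some $\tau\in(0,T)$. Then $F\in\A$, and $F$ has the form \eqref{QB} with $[\a,\b]=[0,d]$.
\end{Pro}

{\bf Proof}. We may take $\tau>d/2$. Now $L_\tau,M_\tau\in\A$, so $F$ is bounded on $\R$. By \eqref{type} and (a), $\spec F\subset[0,d]$. By \eqref{up}, \eqref{down}, and (a),
$$
\spec\bigl(F-e^{c_\tau+L_\tau}\bigr)\subset[\tau,\infty),\qquad \spec\bigl(F-e_de^{\tilde c_\tau+M_\tau}\bigr)\subset(-\infty,d-\tau].
$$
The intervals $(-\infty,\tau)$ and $(d-\tau,\infty)$ cover $\R$, hence $F\in\A$. The masses of $\hat F$ at $0$ and $d$ are the limits of $F(iy)$ and $(e_{-d}F)(-iy)$ as $y\to+\infty$. They are not zero by \eqref{up} and \eqref{down}. \bs

\begin{Pro}\label{P6}
Let $\nu$ be pure point and $0<\tau<T$. If an entire function $w$ of zero exponential type satisfies $w/F=1+O(e^{-2\pi\tau y})$ as $y\to+\infty$, then $\nu$ vanishes on $(0,\tau)$.
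\end{Pro}

{\bf Proof}. The function $w$ has no zeros in some upper half-plane, so $\Im(w'/w)\le0$ there by (c). By \eqref{up} and Cauchy's estimate, $w'/w=L'_\tau+O(e^{-2\pi\tau y})$. Hence the function
$$
x\mapsto Ce^{-2\pi\tau y}-\Im L_\tau'(x+iy)=Ce^{-2\pi\tau y}+2\pi\Re\sum_{0<\g<\tau}b_\g e^{-2\pi\g y}e_\g(x)
$$
is nonnegative for some $C$ and all large $y$. Its coefficients do not exceed its mean value in modulus, so $\pi|b_\g|\le Ce^{-2\pi(\tau-\g)y}$. It remains to let $y\to+\infty$. \bs

We come to the multipliers. Fix $n_0\ge2$ with $2^{-n_0}<T$. In what follows $n\ge n_0$ and $\tau_n=2^{-n}$.

\begin{Pro}\label{P7}
There are numbers $\eta_n\downarrow0$ and entire functions $E_n$ such that

{\rm1)} $E_n\to1$ locally uniformly in $\C$, and $E_n=m_nE_{n+1}$, where $m_n\in\A$ and $\spec m_n\subset[0,\eta_n-\eta_{n+1}]$;

{\rm2)} $\log|E_n(z)|\le2\pi\eta_ny^-+o(|z|)$ as $z\to\infty$;

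{\rm3)} the function $U_n=E_n\exp L_{\tau_n}$ satisfies $U_n(\cdot+iy)\in\A$ and $\|U_n(\cdot+iy)-1\|<1/2$ for all $y\ge-2^n/100$.

There are also entire functions $\tilde E_n$ such that $\log|\tilde E_n(z)|\le2\pi\eta_ny^++o(|z|)$, and $\tilde U_n=\tilde E_n\exp M_{\tau_n}$ has property {\rm3)} for all $y\le2^n/100$.
\end{Pro}

{\bf Proof}. For $j\ge n_0$ put
$$
\e_j=|\nu|(\{\tau_{j+1}\le|t|<\tau_j\}),\qquad\rho_j=2^{j+2}\e_j,\qquad N_j=\lceil4\rho_j\rceil+j,
$$
$$
\ell_j(z)=\int_{[\tau_{j+1},\tau_j)}\frac{e_t(z)-1}{t}\,\nu(dt),\qquad m_j=\sum_{k=0}^{N_j}\frac{\ell_j^k}{k!},\qquad E_n=\prod_{j\ge n}m_j.
$$
Then $m_j\in\A$ and $\spec m_j\subset[0,N_j\tau_j]$. Since $\sum\e_j<\infty$, we have
$$
\eta_n:=\sum_{j\ge n}N_j\tau_j\le\sum_{j\ge n}\bigl(16\e_j+(j+1)2^{-j}\bigr)\to0.
$$
Set $\l_j=\exp(2\pi\tau_jy^-)\ge1$. We have
\begin{equation}\label{ell}
\|\ell_j(\cdot+iy)\|\le\l_j\rho_j,\qquad|\ell_j(z)|\le\l_j\min\{\rho_j,2\pi\e_j|z|\}.
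\end{equation}
Since $|m_j-1|\le e^{|\ell_j|}-1$, the product converges locally uniformly, and 1) follows.

By \eqref{ell}, $|m_j(z)|\le\l_j^{N_j}\exp\min\{\rho_j,2\pi\e_j|z|\}$. The sum of these minima over $j$ is $o(|z|)$ by dominated convergence. This gives 2).

Let $y\ge-2^n/100$ and $j\ge n$. Then $(1+e)\l_j\le(1+e)e^{\pi/50}<4$. Using the inequality $\sum_{k>N}\rho^k/k!\le e^{e\rho-N}$, we get
$$
\|(m_je^{-\ell_j})(\cdot+iy)-1\|\le e^{\l_j\rho_j}\sum_{k>N_j}\frac{(\l_j\rho_j)^k}{k!}\le e^{4\rho_j-N_j}\le e^{-j}.
$$
Since $L_{\tau_n}=-\sum_{j\ge n}\ell_j$, we have $U_n=\prod_{j\ge n}m_je^{-\ell_j}$. This product converges in $\A$ on the line under consideration, and $\|U_n(\cdot+iy)-1\|\le\exp(\sum_{j\ge2}e^{-j})-1<1/2$.

The functions $\tilde E_n$ are built in the same way from the dyadic pieces of $-M_{\tau_n}$. \bs

Set
\begin{equation}\label{P}
P_n=FE_n,\qquad\tilde P_n=F\tilde E_n,\qquad\theta_n=E_n/\tilde E_n=\Theta_{\tau_n}U_n/\tilde U_n,
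\end{equation}
so that $P_n=\theta_n\tilde P_n$.

\begin{Pro}\label{P8}
The functions $P_n$, $\tilde P_n$, $\theta_n$, $1/\theta_n$ are bounded on $\R$, and
$$
\spec P_n\subset[0,d+\eta_n],\qquad\spec\tilde P_n\subset[-\eta_n,d],\qquad\spec\theta_n\subset(-\infty,\eta_n].
$$
The Fourier transform of $P_n$ is a measure on $(-\infty,T)$, and that of $\tilde P_n$ is a measure on $(d-T,\infty)$. These measures are pure point if $\nu$ is. Also, $\inf_{y\ge s}|P_n|>0$ and $\inf_{y\le-s}|e_{-d}\tilde P_n|>0$.
\end{Pro}

{\bf Proof}. We have $P_n=U_nF\exp(-L_{\tau_n})$ and $\tilde P_n=\tilde U_nF\exp(-M_{\tau_n})$. So all the upper and lower bounds follow from Propositions \ref{P4} and \ref{P7}. The inclusions for $\spec P_n$ and $\spec\tilde P_n$ follow from \eqref{type}, the growth estimates for $E_n,\tilde E_n$, and (a). For $y\le0$ the function $\theta_n=E_n\tilde U_n^{-1}\exp M_{\tau_n}$ is holomorphic, and $\log|\theta_n|\le2\pi\eta_n|y|+o(|z|)$. This gives the third inclusion.

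Let $\tau_n<\tau<T$. The function $u=U_n\exp(c_\tau+L_\tau-L_{\tau_n})$ belongs to $\A$ and is bounded for $y\ge0$. By \eqref{up}, $P_n-u=O(e^{-2\pi\tau y})$ for $y\ge0$. So $\hat P_n=\hat u$ on $(-\infty,\tau)$ by (a), and $\tau$ can be taken arbitrarily close to $T$. The function $e_{-d}\tilde P_n$ is treated in the same way with the help of \eqref{down}. \bs

\section{Sets with a pure point Fourier transform}\label{S4}

\begin{Th}\label{T1}
For a nonempty temperate multiset $A$ in a horizontal strip the following conditions are equivalent:

{\rm(i)} $A$ is the zero set of a Dirichlet series \eqref{Q};

{\rm(ii)} $\hat\mu_A$ is a pure point measure on $\R$;

{\rm(iii)} $A$ has a density $d\in(0,\infty)$, and $\hat\mu_A$ is a pure point measure on $(-d,d)$.
\end{Th}

{\bf Remark}. In (iii) the variation of $\hat\mu_A$ is not assumed to be finite near $\pm d$, and $A$ is not assumed to be almost periodic. The series \eqref{Q} is an entire almost periodic function of exponential type. So the criterion of \cite[Theorem 4]{F1} for the existence of such a function with the zero set $A$ is always fulfilled.
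\medskip

{\bf Proof}. (i)$\Rightarrow$(ii). This implication is known \cite{F1}, \cite{F3}. The zeros of \eqref{Q} lie in a strip only if $\inf\Omega\in\Omega$ and $\sup\Omega\in\Omega$ (\cite{L}, Ch.~VI, Cor.~2), so Proposition \ref{P2} applies.

(ii)$\Rightarrow$(iii). By Proposition \ref{P3}, the density $d$ exists. Suppose that $d=0$. Then $F$ has zero type by \eqref{type}, and Proposition \ref{P6} with $w=F$ shows that $\hat\mu_A$ vanishes on $(0,\infty)$. Passing to $-A$, we see that it vanishes on $(-\infty,0)$. So $L_\tau=M_\tau=0$, and $F$ is bounded in $\C$ by Proposition \ref{P4}. Then $F$ is a nonzero constant and $A$ is empty, a contradiction.

(iii)$\Rightarrow$(i). We use Section \ref{S3} with $T=d$ and $\A=\W$; by Proposition \ref{P3}, the two meanings of $d$ agree. In view of Proposition \ref{P5}, it is enough to prove \eqref{low}. We will show that
\begin{equation}\label{alt}
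\text{either \eqref{low} holds, or $\nu$ vanishes on }(0,d).
\end{equation}
This suffices. Indeed, if \eqref{low} failed, then \eqref{alt} for $A$ and for $-A$ would give $\nu=d\delta_0$, and this measure satisfies \eqref{low}.

Increase $n_0$ so that $\eta_{n_0}<d$. There are two cases.
\smallskip

{\it Case 1: $\spec P_n$ meets $(\eta_n,d)$ for some $n$.} By Proposition \ref{P8}, $\hat P_n$ is a pure point measure on this interval, so it has an atom at some $\o\in(\eta_n,d)$. Put $\delta=(\o-\eta_n)/2$. Take $K$ with $\hat K\in\D$ and $0\le\hat K\le\hat K(\o)=1$, such that $\supp\hat K$ lies in a small neighborhood of $\o$ inside $(\eta_n+\delta,d)$. Then $g=K\star P_n\in\W$. If the neighborhood is small enough, the modulus of the coefficient of $g$ at $\o$ exceeds the sum of the moduli of the other coefficients. Hence
$$
\inf_\R|g|>0.
$$

The Fourier transform of $\tilde P_n$ is a pure point measure on $(0,\infty)$. Multiply it by a function from $\D$ that is supported in $(0,\infty)$ and equals $1$ near $[\delta,d]$. We get a function $Y\in\W$ with $\spec(\tilde P_n-Y)\subset[-\eta_n,\delta]$. By (b), the spectrum of $\theta_n(\tilde P_n-Y)$ lies in $(-\infty,\eta_n+\delta]$, so its convolution with $K$ vanishes. Therefore
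$$
g=K\star(\theta_nY).
$$
For $R>0$ let $k_R(t)=K(t)$ if $|t|>R$, and $k_R(t)=0$ otherwise. The last equality takes the form
\begin{equation}\label{key}
g=\theta_nZ_R+k_R\star(\theta_nY),\qquad Z_R(x)=\int_{-R}^RK(t)\frac{\theta_n(x-t)}{\theta_n(x)}Y(x-t)\,dt.
\end{equation}
The functions $U_n$, $\tilde U_n$ are invertible in $\W$. So, by \eqref{coc} and \eqref{P}, the integrand is a continuous function of $t$ with values in $\W$. Hence $Z_R\in\W$.

As $R\to\infty$, we have $\|k_R\|_{L^1}\to0$, and $\theta_nZ_R\to g$ uniformly. Thus $|Z_R|\ge c>0$ on $\R$ for all large $R$, with $c$ independent of $R$. By (d), $X=1/Z_R\in\W$. Fix $R$ so large that also $\|Y\|_\infty\|k_R\|_{L^1}<c$. By \eqref{key},
$$
\theta_n+X\cdot\bigl(k_R\star(Y\theta_n)\bigr)=Xg\in\W,
$$
and Proposition \ref{P1} with $k=-k_R$ yields $\theta_n\in\W$.

Hence $\Theta_{\tau_n}\in\W$. This function is bounded away from zero, so $\Theta_{\tau_n}=e_\kappa e^v$ with $v=\sum v_\g e_\g\in\W$ by (d). Taking logarithmic derivatives, we obtain
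$$
2\pi i\sum_{0<|\g|<\tau_n}b_\g e_\g=2\pi i\kappa+v'.
$$
Consequently $b_\g/\g=v_\g$ for $0<|\g|<\tau_n$, and \eqref{low} holds.
\smallskip

{\it Case 2: $\spec P_n\subset[0,\eta_n]\cup[d,d+\eta_n]$ for all $n$.} Then there is a unique decomposition $P_n=\a_n+\b_n$, where $\a_n,\b_n$ are entire functions bounded on $\R$, $\spec\a_n\subset[0,\eta_n]$, and $\spec\b_n\subset[d,d+\eta_n]$.

Since $P_n=m_nP_{n+1}$ and $\spec m_n\subset[0,\eta_n-\eta_{n+1}]$, uniqueness gives $\a_n=m_n\a_{n+1}$. So the meromorphic function
$$
w=\a_n/E_n
$$
does not depend on $n$. It is entire, because $E_n\to1$ locally uniformly. Both $\a_n$ and $E_n$ have type at most $2\pi\eta_n$, so the Nevanlinna characteristic of $w$ does not exceed $4\pi\eta_nr+o(r)$. As $n$ is arbitrary, $w$ has zero exponential type. Finally, (a) and Proposition \ref{P8} give
$$
w/F=\a_n/P_n=1-\b_n/P_n=1+O(e^{-2\pi dy}),\qquad y\ge s.
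$$
By Proposition \ref{P6}, $\nu$ vanishes on $(0,\tau)$ for every $\tau<d$. This proves \eqref{alt}. \bs

\begin{Cor}\label{C1}
If $A\subset\{|\Im z|\le H\}$ satisfies the conditions of Theorem \ref{T1}, then \eqref{low} holds, and $\sum_\g|b_\g|e^{-2\pi s|\g|}<\infty$ for every $s>H$. In particular, \eqref{high} holds, with $o(r)$ in place of $O(r)$ if $A\subset\R$.
\end{Cor}

{\bf Proof}. Condition \eqref{low} has just been proved, and $F\in\W$ has bounded spectrum. By \eqref{up} and \eqref{down}, $F$ is bounded away from zero on the lines $y=\pm s$. So $F'/F\in\W$ on these lines by (d), and it remains to use \eqref{res}. \bs

\section{Sets whose Fourier transform is a measure}\label{S5}

Wiener's lemma fails in $\B$. In place of (d) we use the theorem of J.~Taylor on invertible measures (\cite{T1}; see also \cite[Ch.~8]{T2}): {\it every invertible element of $\B$ has the form}
\begin{equation}\label{Tay}
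\left(\frac{x-i}{x+i}\right)^ke_\kappa(x)e^{v(x)},\qquad k\in\Z,\quad\kappa\in\R,\quad v\in\B.
\end{equation}

\begin{Th}\label{T2}
For a temperate multiset $A$ in a horizontal strip the following conditions are equivalent:

{\rm(i)} after adding or deleting finitely many points, $A$ becomes the zero set of a function \eqref{QB} with $\a\le\b$;

{\rm(ii)} $\hat\mu_A$ is a measure on $\R$;

{\rm(iii)} $A$ has a density $d\in[0,\infty)$, and $\hat\mu_A$ is a measure in a neighborhood of $[-d,d]$.
\end{Th}

{\bf Proof}. Adding a point $a$ to $A$ adds the measure $e^{-2\pi iat}dt$ to $\hat\mu_A$. So (i)$\Rightarrow$(ii) follows from Proposition \ref{P2}, and (ii)$\Rightarrow$(iii) from Proposition \ref{P3}.

Assume (iii). Finite sets satisfy (i) with $\a=\b$, so let $A$ be infinite. We use Section \ref{S3} with some $T>d$ and fix $\tau<T$. If $d+\eta_n<T$, then $P_n,\tilde P_n\in\B$ by Proposition \ref{P8}. Their spectra are compact, so they belong to $\B$ on every horizontal line. Consider
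$$
G=Fe^{-L_\tau}=P_nU_n^{-1}e^{L_{\tau_n}-L_\tau},\qquad \tilde G=Fe^{-M_\tau}=\tilde P_n\tilde U_n^{-1}e^{M_{\tau_n}-M_\tau}.
$$
Taking $n$ large in part 3) of Proposition \ref{P7}, we see that $G,\tilde G\in\B$ on every horizontal line.

Now fix $n$. As $y\to+\infty$, the function $P_n(\cdot+iy)$ tends in $\B$ to a constant, which is not zero by Proposition \ref{P8}. So $G$ is invertible in $\B$ on some horizontal line, and $1/\Theta_\tau=\tilde G/G\in\B$ on that line. Likewise, $\Theta_\tau\in\B$ on some line in the lower half-plane. By \eqref{coc}, $\Theta_\tau$ is an invertible element of $\B$ on $\R$, so it has the form \eqref{Tay}.

Take the Fourier transform of its logarithmic derivative. Since $1/(\pi(1+x^2))=\int e^{-2\pi|t|}e_t(x)dt$, we get
$$
\nu(dt)=ke^{-2\pi|t|}dt+t\,\hat v(dt)\qquad\text{on }\{0<|t|<\tau\}.
$$
Delete $k$ points from $A$ if $k\ge0$, and add $|k|$ points if $k<0$. The new set has the same density, and on $\{0<|t|<\tau\}$ its Fourier transform is $O(|t|)dt+t\,\hat v(dt)$. Proposition \ref{P5} applies to the new set and gives (i). \bs

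\section{Sharpness of the results}\label{S6}

The first example shows that the interval in Theorem \ref{T1}(iii) cannot be shortened, even for very regular sets. It uses the classical Hermite--Biehler construction of functions with real zeros (cf.\ \cite{L}, \cite{G}).

\begin{Th}\label{T3}
For every $\e\in(0,1/2)$ there is a uniformly discrete set $A\subset\R$ of density $1$ such that $\hat\mu_A$ is a finite pure point measure on $(-1+\e,1-\e)$, and $A$ is the zero set of an entire almost periodic function of exponential type, but not of a series \eqref{Q}.
\end{Th}

{\bf Proof}. For $j\ge1$ take a polynomial $R_j$ such that $R_j(0)=0$, $|R_j|\le2^{-j}$ in the unit disc, and the sum of the moduli of its coefficients is at least $1$. Suitably normalized Rudin--Shapiro polynomials will do. Write $\log(1+R_j(\zeta))=\sum_{k\ge1}c_{jk}\zeta^k$. The coefficients decay geometrically in $k$, and $\sum_k|c_{jk}|\ge\log2$. Choose rationally independent $\l_j>0$ so small that
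$$
\sum_j\l_j\deg R_j<\e,\qquad\sum_{j,k}k\l_j|c_{jk}|<1/4.
$$

The product $E=\prod_j(1+R_j(e_{\l_j}))$ converges uniformly for $y\ge0$ and is bounded away from zero there. It is an entire almost periodic function with spectrum in $[0,\e]$. Put
$$
E^*(z)=\overline{E(\bar z)},\qquad S=e_1E^*/E,\qquad f=E-e_1E^*=E(1-S).
$$
We have $|S|=1$ on $\R$, and $|S|\le e^{-2\pi(1-\e)y}$ for $y\ge0$ by the Phragm\'en--Lindel\"of principle. Since also $f^*=-e_{-1}f$, the zero set $A$ of $f$ is real.

On $\R$ we have $S=e^{2\pi i\psi}$, where $\psi(x)-x$ is bounded and
$$
\psi'=1-2\Re\sum_{j,k}k\l_jc_{jk}e_{k\l_j}\in[1/2,3/2].
$$
So the zeros are simple, and $A=\psi^{-1}(\Z)$ is uniformly discrete with density $1$. By Poisson's formula,
$$
\mu_A=\psi'+\sum_{m\ne0}(S^m)'/(2\pi im).
$$
By (a), the spectra of the functions $S^m$, $m\neq0$, do not meet $(-1+\e,1-\e)$. Hence on this interval $\hat\mu_A$ equals the Fourier transform of $\psi'\in\W$. But
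$$
\sum_{0<\g<1/2}|b_\g|/\g=\sum_{k\l_j<1/2}|c_{jk}|\ge\sum_{j,k}|c_{jk}|-2\sum_{j,k}k\l_j|c_{jk}|=\infty.
$$
So \eqref{low} fails, and by Corollary \ref{C1} the set $A$ is not the zero set of a series \eqref{Q}. \bs

The second example shows that the bound $o(r)$ in Corollary \ref{C1} cannot be improved. It is a perturbed lattice of the kind studied by Y.~Meyer \cite[Theorem 5.16]{M}.

\begin{Th}\label{T4}
For every positive function $\chi(r)=o(r)$ there is a series \eqref{Q} with a real uniformly discrete zero set $A$ such that $|\hat\mu_A|(k-1/2,k+1/2)\ge e^{\chi(k)}$ for infinitely many $k\in\N$.
\end{Th}

{\bf Proof}. Take $\l_j>0$ such that $\sum\l_j<1/2$ and $1,\l_1,\l_2,\dots$ are rationally independent. Let
$$
A=\{n+\phi(n)\}_{n\in\Z},\qquad\phi(x)=\sum_jc_j\sin2\pi\l_jx,\qquad c_j>0,\quad\sum_jc_j\le\frac1{4\pi}.
$$
Write $\phi^p=\sum_\xi q_{p,\xi}e_\xi$. Expanding $e^{-2\pi it\phi(n)}$ in \eqref{def} and using Poisson's formula, we get
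$$
\hat\mu_A=\sum_{p\ge0}\frac{(-2\pi it)^p}{p!}\sum_{k\in\Z}\sum_\xi q_{p,\xi}\,\delta_{k+\xi}.
$$
This series converges in variation on compact sets. So $\hat\mu_A$ is a pure point measure, and $A$ is the zero set of a series \eqref{Q} by Theorem \ref{T1}.

The mass of $\hat\mu_A$ at $t=k+\sum n_j\l_j$ is the coefficient of the function $e^{-2\pi it\phi}$ at the frequency $\sum n_j\l_j$. It equals $\prod_jJ_{n_j}(-2\pi tc_j)$, where $J_n$ are the Bessel functions. Put $I_k=(k-1/2,k+1/2)$. Keeping only $n_j\in\{0,\pm1\}$, we obtain
$$
|\hat\mu_A|(I_k)\ge\prod_jv_j(k),\qquad v_j(k)=\inf_{t\in I_k}|J_0(2\pi tc_j)|+2\inf_{t\in I_k}|J_1(2\pi tc_j)|.
$$

We need two bounds for these factors. First, let $u=\pi kc_j\le1/8$. Then $2\pi tc_j\in[u,3u]$ for $t\in I_k$, and the inequalities $J_0(x)\ge1-x^2/4$, $J_1(x)\ge x/2-x^3/16$ give $v_j(k)\ge1+u/2\ge e^{kc_j}$. Second, for a fixed $c_j$ we have $v_j(k)\ge1/k$ for all large $k$. Indeed, up to $O(x^{-3/2})$, the functions $J_0$ and $J_1$ equal $\sqrt{2/(\pi x)}$ times $\cos(x-\pi/4)$ and $\sin(x-\pi/4)$. On an interval of length $2\pi c_j\le1/2$ one of the last two functions stays above $0.4$ in modulus.

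Choose the $c_j$ in consecutive blocks. The $l$-th block consists of $N_l$ equal numbers with the sum $\s_l=2^{-l}/(4\pi)$. Suppose that the first $l-1$ blocks have been chosen and contain $N$ numbers in total. Take $k_l>k_{l-1}$ so large that $v_j(k_l)\ge1/k_l$ for $j\le N$ and $k_l^{-N}e^{k_l\s_l}\ge e^{\chi(k_l)}$. Then take $N_l\ge8\pi k_l\s_l$. For $k=k_l$ the first bound applies to the $l$-th block and to all later ones. Hence $|\hat\mu_A|(I_{k_l})\ge k_l^{-N}e^{k_l\s_l}\ge e^{\chi(k_l)}$. \bs

\end{document}
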